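\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\kmsl}{\mathsf{Km}(S)\mathsf{L}}
\newcommand{\hkms}{\mathsf{HKm}(S)}
\newcommand{\rel}{\mathcal{R}}
\newcommand{\sar}{\Rightarrow}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\conv}[1]{\overline{#1}}
\newcommand{\pto}{\longrightarrow}
\newcommand{\lab}{\mathrm{Lab}}
\newcommand{\lit}{\mathrm{Lit}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\New}{\mathrm{New}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\rt}{w_{\ast}}
\newcommand{\ca}{\mathtt{a}}
\newcommand{\cb}{\mathtt{b}}
\newcommand{\ce}{\mathtt{e}}
\newcommand{\ch}{\mathtt{h}}
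\newcommand{\cl}{\mathtt{l}}
\newcommand{\co}{\mathtt{o}}
\newcommand{\crr}{\mathtt{r}}
\newcommand{\cu}{\mathtt{u}}
\newcommand{\cv}{\mathtt{v}}

\title{Optimal Bounds on Effective Lyndon Interpolation\\
for Context-Free Grammar Logics with Converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lyon showed that, in every context-free grammar logic with converse, a Lyndon
interpolant of an implication can be computed from a proof of that implication.
This paper determines how large such interpolants have to be. From a cut-free
labelled (or nested) proof with $n$ inferences, $k$ of which are propagation
inferences, we compute a Lyndon interpolant with $O(n^{2}2^{k/2})$ distinct
subformulae and of length $2^{O(n)}$. For \emph{every} grammar logic, the first
bound is optimal up to a polynomial factor and the second up to the constant in
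the exponent. From an axiomatic derivation of size $n$ and modal depth $d$, we
compute a Lyndon interpolant whose length is a tower of $d+3$ exponentials in
$O(n^{2})$, and we exhibit a finite grammar for which a tower of height $d-O(1)$
cannot be avoided. For the same grammar, no computable function of the
implication alone bounds the size of interpolants.
\end{abstract}

\section{Introduction}

In 1957, Craig proved that a valid first-order implication $\phi\to\psi$ can be
split into valid implications $\phi\to\chi$ and $\chi\to\psi$, where the
\emph{interpolant} $\chi$ is written in the vocabulary shared by $\phi$ and
$\psi$~\cite{Cra57}. Lyndon added that $\chi$ can be made to respect
polarities~\cite{Lyn59}, and Maehara showed how to read $\chi$ off a cut-free
sequent proof~\cite{Mae60}. Maehara's method is economical: each inference
contributes a bounded number of symbols to the interpolant.

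Many modal logics are more naturally served by nested or labelled sequents than
by ordinary ones. Among them are the \emph{context-free grammar logics with
converse}~\cite{CerPen88,DemNiv05,TiuIanGor12}, which include the standard tense
logics and underlie description logics with inverse roles and complex role
inclusions. Maehara's method was extended to nested and labelled sequents by
Fitting and Kuznets~\cite{FitKuz15,Kuz16}, and in a purely syntactic form by
Lyon, Tiu, Gor\'e, and Clouston~\cite{LyoTiuGorClo20}. The main theorem on
interpolation in Lyon's thesis~\cite[Sect.~6.2]{Lyo21} uses the latter method to
show that every context-free grammar logic with converse has the
\emph{effective Lyndon interpolation property}, meaning that a Lyndon
interpolant can be computed from a proof. This generalized a result of Gor\'e
and Nguyen on regular grammars~\cite{GorNgu05}. The method has since been
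carried over to the description logic $\mathcal{RIQ}$~\cite{LyoKar24} and
refined so as to respect the indices of modalities~\cite{Lyo26}.

The economy of Maehara's method is lost along the way. In~\cite{Lyo21},
interpolants are sets of sequents, and whenever the proof changes sides, the
current set is replaced by its \emph{orthogonal}, which may be exponentially
larger. No bound is stated there, and the direct estimate is an iterated
exponential in the size of the proof. To the best of our knowledge, no
elementary bound covering all context-free grammars has been given since. Sharp
bounds are known in terms of the \emph{implication} for particular decidable
logics: ten Cate, Kuijer, and Wolter show that exponentially many subformulae
are necessary and sufficient for $\mathsf{K}$, $\mathsf{S4}$, $\mathsf{S5}$, and
others~\cite{CatKuiWol26}, and~\cite{CatFraSey13} gives bounds for description
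logics. Grammar logics, however, are undecidable in general~\cite{BalGioMar98}.

This paper makes three contributions. First, we give a new construction that
turns a cut-free proof with $n$ inferences, $k$ of them propagation inferences,
into a Lyndon interpolant with $O(n^{2}2^{k/2})$ distinct subformulae and of
length $O(n^{3}2^{n})$ (Thm.~\ref{thm:cutfree}). It works for all grammars at
once, and for each grammar the factor $2^{k/2}$ is necessary
(Thm.~\ref{thm:cutfree-lower}). Second, we drop the requirement that the proof
be cut-free. For axiomatic derivations of modal depth $d$, the optimal bound is
a tower of exponentials whose height is $d$ up to an additive constant
(Thm.~\ref{thm:hilbert} and~\ref{thm:hilbert-lower}). Last, we confirm that the
proof is the right parameter, since no computable bound in terms of the
implication exists (Thm.~\ref{thm:noncomputable}). All upper bounds are for
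Lyndon interpolants, and all lower bounds hold already for Craig interpolants.

Several of our arguments adapt known ideas. Viewing interpolation as
communication between the two sides of a proof is due to
Kraj\'{\i}\v{c}ek~\cite{Kra97}, and assigning one formula to each of several
parts of a proof is familiar from verification~\cite{McM06}. The formulae of
Thm.~\ref{thm:cutfree-lower} are of the kind used for lower bounds
in~\cite{CatKuiWol26}; what we add is the count of inferences in their proofs.
That the cost of eliminating cuts is governed by the nesting of quantifiers was
shown for first-order logic by Zhang and Gerhardy~\cite{Zha91,Ger05}, and our
Lem.~\ref{lem:lift} is in the spirit of Ackermann's substitution
method~\cite{Ack40}. Thm.~\ref{thm:hilbert-lower} transplants to propositional
modal logic the speed-up technique of Statman and Orevkov~\cite{Sta79,Ore82}
(see also~\cite{Pud98}). Thm.~\ref{thm:noncomputable} is a modal counterpart of
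a theorem of Friedman~\cite{Fri76}.

\subsection*{Outline of the Paper}

Sect.~\ref{sec:prelim} introduces grammar logics and their proof systems.
Sect.~\ref{sec:cutfree} treats interpolation from cut-free proofs, and
Sect.~\ref{sec:hilbert} treats interpolation from axiomatic derivations.
Sect.~\ref{sec:noncomputable} discusses bounds that ignore the proof, and
Sect.~\ref{sec:conclusion} concludes and lists what remains open.

\section{Preliminaries for Grammar Logics}\label{sec:prelim}

\subsection{Logical Preliminaries}

An \emph{alphabet} $\Sigma$ is a non-empty countable set of characters in which
each character $x$ is paired with a \emph{converse} $\conv{x}\neq x$, with
$\conv{\conv{x}}=x$. The converse of a string $s=x_{1}\cdots x_{j}$ is
$\conv{s}:=\conv{x}_{j}\cdots\conv{x}_{1}$, and $\varepsilon$ is the empty string.

\begin{definition}[Formulae and Their Measures]
Formulae are generated by the grammar
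\[
\phi::=p\mid\neg p\mid\top\mid\bot\mid\phi\lor\phi\mid\phi\land\phi\mid
\dia{x}\phi\mid[x]\phi ,
\]
where $p$ is a propositional variable and $x\in\Sigma$. The negation $\neg\phi$
is obtained by dualizing every symbol, $\phi\to\psi:=\neg\phi\lor\psi$, and
$\dia{x_{1}\cdots x_{j}}\phi:=\dia{x_{1}}\cdots\dia{x_{j}}\phi$. We write
$\lit(\phi)$ for the set of literals $p$, $\neg p$ at the leaves of $\phi$. The
\emph{length} of $\phi$ is the number of nodes of its syntax tree, its
\emph{size} is the number of its distinct subformulae, and its \emph{modal
depth} is the maximal nesting of modalities in it.
\end{definition}

Modal depth is at most size, and size is at most length. As in~\cite{Lyo26}, the
constants $\top$ and $\bot$ are primitive, so that they contribute no literals.
We let $\exp_{0}(n):=n$ and $\exp_{j+1}(n):=2^{\exp_{j}(n)}$.

\begin{definition}[CFCST System, $S$-Model]
A \emph{context-free, closed, semi-Thue (CFCST) system} is a set $S$ of
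production rules $x\pto s$, with $x\in\Sigma$ and $s\in\Sigma^{*}$, that
contains $\conv{x}\pto\conv{s}$ whenever it contains $x\pto s$. An
\emph{$S$-model} is a Kripke model with one relation $R_{x}$ per character such
that $R_{\conv{x}}$ is the converse of $R_{x}$, and $R_{s}\subseteq R_{x}$ for
each $x\pto s\in S$. Here $R_{s}$ is the left-to-right composition of the
relations along $s$, and $R_{\varepsilon}$ is the identity. A formula is
\emph{$S$-valid} iff it is true at every world of every $S$-model.
\end{definition}

\begin{definition}[Interpolants]
A \emph{Craig interpolant} of $\phi\to\psi$ is a formula $\chi$ such that
$\phi\to\chi$ and $\chi\to\psi$ are $S$-valid and each variable of $\chi$ occurs
in both $\phi$ and $\psi$. It is a \emph{Lyndon interpolant} iff, in addition,
$\lit(\chi)\subseteq\lit(\phi)\cap\lit(\psi)$.
\end{definition}

\begin{definition}[Axiomatization $\hkms$]
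The system $\hkms$ has the axioms
\begin{itemize}
\item[A0] all instances of propositional tautologies,
\item[A1] $[x](\phi\to\psi)\to([x]\phi\to[x]\psi)$,
\item[A2] $\phi\to[x]\dia{\conv{x}}\phi$,
\item[A3] $\dia{s}\phi\to\dia{x}\phi$, for each $x\pto s\in S$,
\end{itemize}
together with modus ponens (R0) and the rules (R1) that infer $[x]\phi$ from
$\phi$. The \emph{size} of a derivation is the number of distinct subformulae of
its lines, and its \emph{modal depth} is the greatest modal depth of a line.
\end{definition}

A formula is derivable in $\hkms$ iff it is $S$-valid~\cite[Sect.~2.1]{Lyo21}.

\subsection{The Refined Labelled Calculus}

\begin{definition}[Tree Sequent, Interpretation]
A \emph{tree sequent} $\rel\sar\Gamma$ consists of a finite set $\rel$ of
\emph{relational atoms} $R_{x}wu$ whose edges $(w,u)$ form a tree with root
$\rt$, and a finite set $\Gamma$ of \emph{labelled formulae} $w:\phi$. Here $w$
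ranges over $\lab(\rel)$, the set of vertices of the tree, which is $\{\rt\}$
when $\rel=\emptyset$. An \emph{interpretation} of $\rel$ in a model is a map
$h$ from $\lab(\rel)$ to worlds with $(h(w),h(u))\in R_{x}$ for all
$R_{x}wu\in\rel$. We write $\rel\models R_{x}wu$ iff $(h(w),h(u))\in R_{x}$ holds
for every interpretation $h$ of $\rel$ in every $S$-model.
\end{definition}

\begin{definition}[The Calculus $\kmsl$]
A tree sequent $\rel\sar\Gamma$ is \emph{initial} iff $\Gamma$ contains some
$w:\top$, or some pair $w:p$ and $w:\neg p$; these formulae are then called
\emph{principal}. The remaining rules are as follows, where the \emph{principal}
formula named on the right must belong to $\Gamma$, and the formulae added in
the premises are called \emph{auxiliary}:
\[
\begin{array}{cl}
\dfrac{\rel\sar\Gamma,w:\phi,w:\psi}{\rel\sar\Gamma}\,(\lor)
 & w:\phi\lor\psi\\[2.5ex]
\dfrac{\rel\sar\Gamma,w:\phi\qquad\rel\sar\Gamma,w:\psi}{\rel\sar\Gamma}\,(\land)
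 & w:\phi\land\psi\\[2.5ex]
\dfrac{\rel,R_{x}wu\sar\Gamma,u:\phi}{\rel\sar\Gamma}\,([x])
 & w:[x]\phi,\text{ with $u$ fresh}\\[2.5ex]
\dfrac{\rel\sar\Gamma,u:\phi}{\rel\sar\Gamma}\,(Pr_{\dia{x}})
 & w:\dia{x}\phi,\text{ with }\rel\models R_{x}wu .
\end{array}
\]
Instances of the last two rules are \emph{box inferences} and \emph{propagation
inferences}, respectively. A \emph{cut-free proof of $\phi\to\psi$} is a finite
proof tree with end sequent $\emptyset\sar\rt:\neg\phi,\rt:\psi$. Initial
sequents count as inferences.
\end{definition}

\begin{remark}\label{rem:calculus}
This is the calculus of~\cite[Sect.~4.1]{Lyo21}, a notational variant of the
nested calculus of~\cite{TiuIanGor12}, in a slightly more liberal presentation.
In~\cite{Lyo21}, the first three rules discard their principal formula, and
propagation requires a walk from $w$ to $u$ in $\rel$ that spells a string
derivable from $x$ in $S$, with edges traversed backwards read as converses.
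That requirement implies $\rel\models R_{x}wu$. Hence, a proof of
$\rt:\phi\to\psi$ in the sense of~\cite{Lyo21} becomes a cut-free proof in our
sense once we drop its last inference and retain all principal formulae. Since
that calculus is complete, it also proves $\phi\to\chi$ and $\chi\to\psi$ for
each interpolant $\chi$ constructed below.
\end{remark}

\section{Interpolation via Cut-Free Labelled Proofs}\label{sec:cutfree}

The methods cited in the introduction build a single interpolant that speaks
about all labels of a sequent, and they must normalize it before a label can be
turned into a modality. We instead build a separate formula for each label. The
only obstacle is that a propagation inference ties two labels together. The
following example shows how one case distinction unties them.

\begin{example}
Let $\phi:=(p\lor[\ca]r)\land\dia{\ca}(\neg r\lor q)$, and suppose that a proof
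of $\phi\to\psi$ propagates $\neg r$ from the formula $\rt:\dia{\ca}\neg r$ to a
child $u$ of $\rt$. At any world, either $\dia{\ca}\neg r$ is true, or $\neg r$
is false at all $\ca$-successors. In the first case $\phi$ yields $p$, and in
the second it yields $q$ at the witness of its diamond. Once the case is fixed,
the two labels can be treated independently, and we arrive at
$(p\land\dia{\ca}\top)\lor\dia{\ca}q$.
\end{example}

In general, the case distinction will be made at the lowest common ancestor of
the two labels, and its outcome will be handed down the tree. It suffices to do
this for the propagations on one side of the implication, which accounts for the
exponent $k/2$. Some care is needed because a propagation may rely on a detour
through other branches of the tree, as with a production rule $x\pto y\conv{y}z$.
We test for the presence of such branches with variable-free \emph{guards}.

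\subsection{Constructing the Interpolant}

We fix a cut-free proof $\Pi$ of $\phi\to\psi$ with $n$ inferences, of which $k$
are propagation inferences and $b$ are box inferences. We use $\nu$ for
occurrences of sequents in $\Pi$ and $\rel_{\nu}$ for their relational atoms.

\paragraph{Sides.} We sort the formulae of each sequent into \emph{left} and
\emph{right} formulae, allowing a formula to be both. In the end sequent,
$\rt:\neg\phi$ is left and $\rt:\psi$ is right. Moving upwards, formulae keep
their sides. At each inference we select a side for each principal formula from
among the sides it has, and put the auxiliary formulae on that side. A
non-initial inference is called left or right accordingly. Left formulae are
then subformulae of $\neg\phi$, and right formulae are subformulae of $\psi$.

Let $\ell$ be the number of left propagation inferences. We may assume that
$\ell\leq k/2$. Otherwise, we exchange the sides, regard $\Pi$ as a proof of
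$\neg\psi\to\neg\phi$, and negate the resulting interpolant.

\paragraph{Labels.} After renaming, distinct box inferences create distinct
labels. The relational atoms of $\Pi$ then form one tree $T$ with $b+1$ labels,
and each $\rel_{\nu}$ is a subtree containing the root. We write $T_{w}$ for the
set consisting of $w$ and its descendants. For $u\neq\rt$, we let $x_{u}$ be the
character on the edge into $u$, and $\nu_{u}$ the premise of the inference that
creates $u$. The end sequent is $\nu_{\rt}$.

\begin{definition}[Shape Formula]
Let $X$ be a set of labels that is connected in $T$, and let $w\in X$. We define
$\sh(X,w):=\bigwedge_{v}\dia{y_{v}}\sh(X_{v},v)$, where $v$ ranges in a fixed
order over the neighbours of $w$ in $X$, and $X_{v}$ is the component of
$X\setminus\{w\}$ containing $v$. The character $y_{v}$ is $x_{v}$ if $v$ is a
child of $w$, and $\conv{x_{w}}$ if $v$ is its parent. The empty conjunction is
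$\top$.
\end{definition}

The formula $\sh(X,w)$ is variable-free and has length $O(|X|)$. It is true at a
world $a$ iff the atoms of $T$ between labels of $X$ have an interpretation that
sends $w$ to $a$.

\begin{definition}[Ends, Guards]\label{def:ends}
Let $i$ be a left propagation inference with relational atoms $\rel_{i}$,
principal formula $w_{i}:\dia{y_{i}}\theta_{i}$, and auxiliary formula
$u_{i}:\theta_{i}$. Let $v_{i}$ be the lowest common ancestor of $w_{i}$ and
$u_{i}$. The two \emph{ends} of $i$ are $(i,0)$ and $(i,1)$. Each end $e$ has a
downward path $P_{e}$ in $T$ and a formula $\delta_{e}$:
\begin{itemize}
\item $P_{(i,0)}$ runs from $v_{i}$ to $w_{i}$, and
$\delta_{(i,0)}:=\dia{y_{i}}\theta_{i}$;
\item $P_{(i,1)}$ runs from $v_{i}$ to $u_{i}$, and
$\delta_{(i,1)}:=\neg\theta_{i}$.
\end{itemize}
For an end $e$ of $i$ and $w\in P_{e}$, the \emph{guard} $g_{e,w}$ is
$\sh(X,w)$, where
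\[
X:=\begin{cases}
\lab(\rel_{i}) & \text{if } w=v_{i},\\
\lab(\rel_{i})\cap(T_{w}\setminus T_{u}) &
  \text{if $w\neq v_{i}$ and $u$ follows $w$ on $P_{e}$},\\
\lab(\rel_{i})\cap T_{w} & \text{if $w\neq v_{i}$ and $w$ is last on $P_{e}$}.
\end{cases}
\]
Furthermore, we let $\sigma_{e,w}:=g_{e,w}\to[x_{u}]\sigma_{e,u}$ if $u$ follows
$w$ on $P_{e}$, and $\sigma_{e,w}:=g_{e,w}\to\delta_{e}$ if $w$ is last on
$P_{e}$.
\end{definition}

The formulae $\sigma_{e,w}$ will not occur in the interpolant. They express the
two cases of our case distinction, which the next lemma shows to be exhaustive.

\begin{lemma}\label{lem:split}
For each left propagation inference $i$, the formula
$\sigma_{(i,0),v_{i}}\lor\sigma_{(i,1),v_{i}}$ is $S$-valid.
\end{lemma}

\begin{proof}
Suppose that both disjuncts are false at a world $a$ of an $S$-model. The guard
at $v_{i}$ is then true at $a$, so $\rel_{i}$ has an interpretation $h$ with
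$h(v_{i})=a$. Moreover, for each end $e$ of $i$ there are worlds $a_{w}$, for
$w\in P_{e}$, such that $a_{v_{i}}=a$, consecutive worlds are related as the
edges of $P_{e}$ prescribe, $g_{e,w}$ is true at $a_{w}$, and $\delta_{e}$ is
false at the last of them.

If $P_{e}$ has a second label $u$, then the sets $X$ attached to the labels of
$P_{e}\setminus\{v_{i}\}$ partition $\lab(\rel_{i})\cap T_{u}$. We redefine $h$
on each of these sets by an interpretation that witnesses the corresponding
guard. As $v_{i}$ is the lowest common ancestor, the two ends affect disjoint
sets of labels. The result is an interpretation of $\rel_{i}$ that sends $w_{i}$
to a world falsifying $\dia{y_{i}}\theta_{i}$ and $u_{i}$ to a world satisfying
$\theta_{i}$. This contradicts $\rel_{i}\models R_{y_{i}}w_{i}u_{i}$.
\end{proof}

\begin{definition}[Choice, State]
Let $\New(w)$ be the set of left propagation inferences $i$ with $v_{i}=w$, and
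let $\In(w)$ be the set of ends $e$ such that $w$ lies on $P_{e}$ but is not its
first label. A \emph{choice} at $w$ is a set consisting of exactly one end of
each $i\in\New(w)$. A \emph{state} at $w$ is a set $A\cup C$, where
$A\subseteq\In(w)$ and $C$ is a choice at $w$.
\end{definition}

No inference has both of its ends in $\In(w)$, and the inferences of $\New(w)$
have none there. Consequently, there are at most $2^{\ell}$ states at each
label. If $u$ is a child of $w$, $A\subseteq\In(u)$, and $a$ is a world, we write
$A[a]:=\{e\in A\mid g_{e,w}\text{ is true at }a\}$.

\begin{definition}[The Interpolant]\label{def:interpolant}
We define three families of formulae by simultaneous recursion, working from
the leaves of $\Pi$ to its end sequent.

For a label $w$ and $A\subseteq\In(w)$, we let
\[
\chi_{w}(A):=\bigvee_{C\text{ a choice at }w}\lambda_{w}^{\nu_{w}}(A\cup C).
\]

For a child $u$ of $w$, let $Q_{u}$ be $\dia{x_{u}}$ if $u$ is created by a left
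inference and $[x_{u}]$ otherwise. Let $g_{1},\ldots,g_{r_{u}}$ be the distinct
formulae among the guards $g_{e,w}$ with $e\in\In(u)$, and put
$E_{j}:=\{e\in\In(u)\mid g_{e,w}=g_{j}\}$. For $A\subseteq\In(u)$, we let
\[
\mu_{u}^{0}(A):=Q_{u}\chi_{u}(A),\qquad
\mu_{u}^{j}(A):=\big(g_{j}\land\mu_{u}^{j-1}(A)\big)\lor
\big(\neg g_{j}\land\mu_{u}^{j-1}(A\setminus E_{j})\big),
\]
and $\mu_{u}(A):=\mu_{u}^{r_{u}}(A)$.

For $w\in\lab(\rel_{\nu})$ and a state $B$ at $w$, the formula
$\lambda_{w}^{\nu}(B)$ depends on the inference that concludes $\nu$, whose
premises we call $\nu'$ and $\nu''$.
\begin{enumerate}
\item[(1)] \emph{$\nu$ is initial.} If the principal formulae have label $w$ and
are all taken as left, then it is $\bot$. If they are a left $w:\neg l$ and a
right $w:l$, for a literal $l$, then it is $l$. Otherwise it is $\top$.
\item[(2)] \emph{$(\land)$.} It is
$\lambda_{w}^{\nu'}(B)\lor\lambda_{w}^{\nu''}(B)$ if the inference is left and
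its principal formula has label $w$. Otherwise it is
$\lambda_{w}^{\nu'}(B)\land\lambda_{w}^{\nu''}(B)$.
\item[(3)] \emph{A box inference creating a child $u$ of $w$.} It is
$\lambda_{w}^{\nu'}(B)\land\mu_{u}(B\cap\In(u))$.
\item[(4)] \emph{A left propagation $i$ with $w=w_{i}$ and $(i,0)\in B$.} It is
$\neg g_{(i,0),w}$.
\item[(5)] \emph{A left propagation $i$ with $w=u_{i}$, if (4) does not apply.}
It is $\neg g_{(i,1),w}\lor\lambda_{w}^{\nu'}(B)$ if $(i,1)\in B$, and $\top$
otherwise.
\item[(6)] \emph{All other cases.} It is $\lambda_{w}^{\nu'}(B)$.
\end{enumerate}
Finally, $\chi:=\chi_{\rt}(\emptyset)$.
\end{definition}

The formula $\mu_{u}(A)$ is a decision tree that removes from $A$ the ends whose
guards fail. Thus, for each world $a$,
\begin{equation}\label{eq:mu}
\mu_{u}(A)\text{ is true at }a\quad\text{iff}\quad
Q_{u}\chi_{u}(A[a])\text{ is true at }a .
\end{equation}

\subsection{Correctness and Size}

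\begin{lemma}\label{lem:left}
Let $a$ be a world of an $S$-model, $w\in\lab(\rel_{\nu})$, and $B$ a state at
$w$. If every left formula of $\nu$ with label $w$ is false at $a$, and
$\sigma_{e,w}$ is true at $a$ for all $e\in B$, then $\lambda_{w}^{\nu}(B)$ is
true at $a$.
\end{lemma}

\begin{proof}
By induction on the height of the subproof ending in $\nu$, following the
clauses of Def.~\ref{def:interpolant}.

\emph{Base case.} In (1), the principal formulae cannot all be false at $a$, so
the value $\bot$ does not arise. If the value is $l$, then $\neg l$ is false at
$a$.

\emph{Inductive step.} In (2), if a left conjunction with label $w$ is principal,
then one of its conjuncts is false at $a$, and we apply the induction hypothesis
(IH) to the corresponding premise. Otherwise, no left formula is added at $w$,
and IH applies to both premises. In (6), the only left formulae that may be
added at $w$ are the disjuncts of a false disjunction, so IH applies.

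In (4), $\sigma_{(i,0),w}$ is $g_{(i,0),w}\to\dia{y_{i}}\theta_{i}$. Its
consequent is a left formula with label $w$, so the guard is false at $a$. In
(5), we may assume that $(i,1)\in B$ and that $g_{(i,1),w}$ is true at $a$. Then
$\sigma_{(i,1),w}$ makes the auxiliary formula $\theta_{i}$ false at $a$, and IH
applies.

In (3), the first conjunct is true by IH. For the second, put
$A:=(B\cap\In(u))[a]$ and let $a'$ be an $x_{u}$-successor of $a$. For $e\in A$,
both $g_{e,w}$ and $\sigma_{e,w}$ are true at $a$, so $\sigma_{e,u}$ is true at
$a'$. By Lem.~\ref{lem:split}, there is a choice $C$ at $u$ such that
$\sigma_{e,u}$ is true at $a'$ for all $e\in C$ as well. By IH, then,
$\chi_{u}(A)$ is true at $a'$ provided that the left formulae of $\nu'=\nu_{u}$
with label $u$ are false at $a'$. If the inference is right, there are no such
formulae, so $[x_{u}]\chi_{u}(A)$ is true at $a$. If it is left, with principal
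formula $w:[x_{u}]\theta$, then the only one is $u:\theta$. Since
$[x_{u}]\theta$ is false at $a$, some successor $a'$ falsifies $\theta$, so
$\dia{x_{u}}\chi_{u}(A)$ is true at $a$. In both cases, \eqref{eq:mu} completes
the argument.
\end{proof}

\begin{lemma}\label{lem:right}
There is no sequent $\nu$ of $\Pi$ with an interpretation $h$ of $\rel_{\nu}$ in
an $S$-model and states $B_{w}$ at the labels $w\in\lab(\rel_{\nu})$ such that
\begin{enumerate}
\item[(a)] every right formula $w:\theta$ of $\nu$ is false at $h(w)$;
\item[(b)] $(B_{w}\cap\In(u))[h(w)]\subseteq B_{u}$ whenever $u$ is a child of $w$
in $\rel_{\nu}$;
\item[(c)] $\lambda_{w}^{\nu}(B_{w})$ is true at $h(w)$ for all
$w\in\lab(\rel_{\nu})$.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction on the height of the subproof ending in $\nu$.

\emph{Base case.} By (a), the principal formulae are not all right, and by (c),
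they are not all left. In the remaining case, the right literal is false by (a)
and true by (c).

\emph{Inductive step.} Assuming (a)--(c) for $\nu$, we establish them for one of
its premises.

For $(\lor)$ and for a right propagation, the same data serve. In the latter
case, the side condition ensures that the auxiliary formula is false.

For a right $(\land)$, we take a premise whose auxiliary formula is false. For a
left $(\land)$ with principal label $w$, we take a premise $\nu'$ such that
$\lambda_{w}^{\nu'}(B_{w})$ is true at $h(w)$. All other formulae in (c) are
conjunctions over both premises, so (c) is preserved.

For a box inference creating a child $u$ of $w$, put
$A:=(B_{w}\cap\In(u))[h(w)]$. By (c) and \eqref{eq:mu}, $Q_{u}\chi_{u}(A)$ is
true at $h(w)$. If the inference is left, let $h(u)$ be a successor witnessing
this diamond. If it is right, let $h(u)$ be a successor falsifying the auxiliary
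formula, which exists by (a). Either way, $\chi_{u}(A)$ is true at $h(u)$. We
pick a choice $C$ such that $\lambda_{u}^{\nu_{u}}(A\cup C)$ is true there, and
set $B_{u}:=A\cup C$.

For a left propagation $i$, the map $h$ interprets $\rel_{i}$. Hence each guard
$g_{e,w}$ of an end $e$ of $i$ is true at $h(w)$. The state $B_{v_{i}}$ contains
an end $e$ of $i$, and by (b), $e\in B_{w}$ for all $w\in P_{e}$. If we had
$(i,0)\in B_{w_{i}}$, then clause (4) would contradict (c). Therefore clause (4)
applies at no label, $e=(i,1)$, and $e\in B_{u_{i}}$. Clause (5) at $u_{i}$ and
clause (6) elsewhere now give (c) for the premise, while (a) and (b) are
unaffected.
\end{proof}

\begin{lemma}\label{lem:size}
The formula $\chi$ has size $O(n^{2}2^{\ell})$ and length
$O(n^{3}2^{2\ell+b})$.
\end{lemma}

\begin{proof}
The guards of one end have total length $O(n)$, so all guards and their
negations contribute $O(n^{2})$ subformulae. There are $O(n^{2}2^{\ell})$
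formulae $\lambda_{w}^{\nu}(B)$ and $\mu_{u}^{j}(A)$, and each is built from
earlier formulae with a bounded number of connectives. For each $w$, the
formulae $\chi_{w}(A)$ use at most $2^{\ell}$ disjunctions in total. This gives
the bound on size.

For the length, we first show that if $u$ is a child of $w$, then
\begin{equation}\label{eq:r}
r_{u}\leq|\New(w)|+|T_{w}\setminus T_{u}| .
\end{equation}
At most $|\New(w)|$ ends in $\In(u)$ have paths that start at $w$. For any other
end in $\In(u)$, belonging to an inference $i$, the guard at $w$ is determined
by the non-empty set $X=\lab(\rel_{i})\cap(T_{w}\setminus T_{u})$. Let $v$ be
the label of $X$ that is created last on the branch of $\Pi$ leading up to $i$.
Then $X=\lab(\rel_{\nu_{v}})\cap(T_{w}\setminus T_{u})$, so $X$ is determined by
$v\in T_{w}\setminus T_{u}$. This proves \eqref{eq:r}.

In the syntax tree of $\chi$, let us call each disjunct
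$\lambda_{v}^{\nu_{v}}(A\cup C)$ of an occurrence of $\chi_{v}(A)$ a \emph{copy}
of $v$. The root has $2^{|\New(\rt)|}$ copies. Since $\Pi$ is a tree, a copy of
$w$ contains at most one occurrence of a formula $\mu_{u}(A)$ for each child $u$
of $w$, and has $O(n^{2})$ nodes outside these occurrences. Each such occurrence
contains $2^{r_{u}+|\New(u)|}$ copies of $u$, and $O(n)$ further nodes per copy.
Along the path from $\rt$ to a label $v$, the sets $\New(w)$ are pairwise
disjoint, and the sets $T_{w}\setminus T_{u}$ are pairwise disjoint and omit
$v$. By \eqref{eq:r}, $v$ therefore has at most $2^{2\ell+b}$ copies. There are
at most $n$ labels and each copy accounts for $O(n^{2})$ nodes.
\end{proof}

We can now prove the first of our main results.

\begin{theorem}\label{thm:cutfree}
Let $S$ be a CFCST system, and let $\Pi$ be a cut-free proof of $\phi\to\psi$
with $n$ inferences, of which $k$ are propagation inferences and $b$ are box
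inferences. Then $\phi\to\psi$ has a Lyndon interpolant of size
$O(n^{2}2^{k/2})$ and length $O(n^{3}2^{k+b})$. It can be computed, with shared
subformulae, in time $2^{k/2}$ times a polynomial in the length of $\Pi$. The
constants do not depend on $S$.
\end{theorem}

\begin{proof}
Let $\chi$ be as in Def.~\ref{def:interpolant}. Literals enter $\chi$ only
through clause (1), where $l$ is a subformula of $\psi$ and $\neg l$ is a
subformula of $\neg\phi$. Hence $\lit(\chi)\subseteq\lit(\phi)\cap\lit(\psi)$.

Suppose that $\phi$ is true at a world $a$. By Lem.~\ref{lem:split}, there is a
choice $C$ at $\rt$ such that $\sigma_{e,\rt}$ is true at $a$ for all $e\in C$.
By Lem.~\ref{lem:left}, $\lambda_{\rt}^{\nu_{\rt}}(C)$ is true at $a$, and so is
$\chi$. Next, suppose that $\chi$ is true and $\psi$ is false at $a$. Some
disjunct $\lambda_{\rt}^{\nu_{\rt}}(C)$ is true at $a$, so $h(\rt):=a$ and
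$B_{\rt}:=C$ contradict Lem.~\ref{lem:right}. Thus $\chi$ is a Lyndon
interpolant.

The bounds follow from Lem.~\ref{lem:size} and $\ell\leq k/2$. Each of the
$O(n^{2}2^{\ell})$ subformulae is produced in polynomial time, and the
construction never consults $S$.
\end{proof}

\subsection{Optimality}

The exponential factor in Thm.~\ref{thm:cutfree} is not an artifact of our
construction, and no choice of grammar removes it.

\begin{theorem}\label{thm:cutfree-lower}
Let $S$ be any CFCST system and $m\geq1$. There is an implication that has a
cut-free proof with $O(m)$ inferences, among them one box inference and $k=2m+1$
propagation inferences, while each of its Craig interpolants has size at least
$\binom{m}{\lceil m/2\rceil}=\Omega(2^{k/2}/\sqrt{k})$.
\end{theorem}

\begin{proof}
Fix a character $\ca$. With $i$ ranging over $\{1,\ldots,m\}$, let
\[
\phi:=\bigwedge_{i}(p_{i}\lor[\ca]r_{i})\land
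\dia{\ca}\bigwedge_{i}(\neg r_{i}\lor q_{i}),\qquad
\psi:=\bigvee_{i}(p_{i}\land\dia{\ca}\neg r'_{i})\lor
\dia{\ca}\bigwedge_{i}(r'_{i}\lor q_{i}).
\]
We describe the proof from the bottom up. We decompose the disjunctions in
$\neg\phi$ and $\psi$, apply the box rule to
$\rt:[\ca]\bigvee_{i}(r_{i}\land\neg q_{i})$ with a fresh label $u$, and
decompose the resulting disjunction. We then propagate
$\bigwedge_{i}(r'_{i}\lor q_{i})$ to $u$ and split it into $m$ branches, the
$i$-th of which obtains $u:r'_{i}$ and $u:q_{i}$. On that branch, we apply
$(\land)$ three times:
\begin{itemize}
\item to $u:r_{i}\land\neg q_{i}$, where the premise with $u:\neg q_{i}$ is
initial and the other gains $u:r_{i}$;
\item to $\rt:\neg p_{i}\land\dia{\ca}\neg r_{i}$, where the premise with the
diamond is closed by one propagation and the other gains $\rt:\neg p_{i}$;
\item to $\rt:p_{i}\land\dia{\ca}\neg r'_{i}$, where one premise is initial and
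the other is closed by one propagation.
\end{itemize}
This proof has the stated parameters, and it only propagates along the atom
$R_{\ca}\rt u$, so it is also available in the calculus of~\cite{Lyo21}.

Let $\chi$ be a Craig interpolant, and let $H$ be the family of subsets of
$\{1,\ldots,m\}$ with $\lceil m/2\rceil$ elements. For $F\subseteq H$, let
$M_{F}$ be the model with worlds $a_{I}$, for $I\in H$, and $a'_{J}$, for
$J\in F$, in which every relation is universal. This is an $S$-model. We make
$p_{i}$ true exactly at the $a_{I}$ with $i\notin I$, and $q_{i}$ true exactly
at the $a'_{J}$ with $i\in J$.

If $I\in F$, make $r_{i}$ true everywhere for $i\in I$ and nowhere for
$i\notin I$. Then $\phi$ is true at $a_{I}$, with $a'_{I}$ witnessing the
diamond. If $I\notin F$, make $r'_{i}$ true everywhere for $i\notin I$ and
nowhere for $i\in I$. Then $\psi$ is false at $a_{I}$, because no world
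satisfies $q_{i}$ for all $i\in I$. Since $\chi$ contains neither $r_{i}$ nor
$r'_{i}$, it is true at $a_{I}$ in $M_{F}$ iff $I\in F$.

In $M_{F}$, a subformula of $\chi$ that begins with a modality has the same
truth value at all worlds. These truth values, together with $I$, determine the
value of $\chi$ at $a_{I}$, and so they determine $F$. There are $2^{|H|}$
families $F$, so $\chi$ has at least $|H|$ such subformulae.
\end{proof}

\begin{corollary}\label{cor:cutfree}
In every context-free grammar logic with converse, a Lyndon interpolant can be
computed from a cut-free proof in single exponential time. The worst-case size
and the worst-case length of smallest interpolants, over implications that have
cut-free proofs with at most $n$ inferences, are both $2^{\Theta(n)}$.
\end{corollary}

\begin{proof}
By Thm.~\ref{thm:cutfree} and~\ref{thm:cutfree-lower}, since $k+b\leq n$.
\end{proof}

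\section{Interpolation via Axiomatic Derivations}\label{sec:hilbert}

A derivation in $\hkms$ may pass through formulae that mix the variables of the
two sides. We show that the price of such formulae is one exponential for each
level of modal depth.

\subsection{The Upper Bound}

We fix a derivation $D$ of $\phi\to\psi$ in $\hkms$ of size $n$ and modal depth
$d$. Our plan is to compare a sequence of games between a challenger and a
respondent. The lowest game is cut-free proof-search. In each higher game, the
respondent must also commit to truth values for formulae of one more level of
modal depth. We show that $D$ defeats the respondent quickly in the highest
game, and that each step down costs one exponential.

Let $\Phi$ consist of the subformulae of the lines of $D$ and their negations.
The variables and the formulae $\dia{x}\theta$ that belong to $\Phi$ are called
\emph{basic}; there are at most $n$ of them.

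\begin{definition}[Type, Position]
Let $0\leq j\leq d+1$. A \emph{$j$-type} assigns truth values to the basic
formulae of modal depth less than $j$. It extends to all formulae of $\Phi$ of
modal depth less than $j$ by the truth tables, with $[x]\theta$ receiving the
value opposite to $\dia{x}\neg\theta$. A \emph{$j$-position}
$(\rel,\Gamma,\tau)$ consists of a tree sequent $\rel\sar\Gamma$ with formulae
from $\Phi$ and a $j$-type $\tau_{w}$ for each $w\in\lab(\rel)$ such that:
\begin{enumerate}
\item[(P1)] $\rel\sar\Gamma$ is not initial;
\item[(P2)] if $j\geq1$ and $w:l\in\Gamma$ for a literal $l$, then $l$ is false
in $\tau_{w}$;
\item[(P3)] if $\dia{x}\theta\in\Phi$ has modal depth less than $j$,
$\rel\models R_{x}wu$, and $\theta$ is true in $\tau_{u}$, then $\dia{x}\theta$
is true in $\tau_{w}$.
\end{enumerate}
The position is \emph{starting} iff its sequent is
$\emptyset\sar\rt:\neg\phi,\rt:\psi$. An \emph{extension} of it is a
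$j$-position $(\rel',\Gamma',\tau')$ with $\rel\subseteq\rel'$,
$\Gamma\subseteq\Gamma'$, and $\tau'_{w}=\tau_{w}$ for $w\in\lab(\rel)$.
\end{definition}

\begin{definition}[Challenge, Safety]
There are two kinds of \emph{challenges} to a $j$-position
$(\rel,\Gamma,\tau)$.
\begin{itemize}
\item A \emph{rule challenge} is an inference with conclusion $\rel\sar\Gamma$.
An \emph{answer} is an extension whose sequent is one of the premises.
\item A \emph{witness challenge} is a label $w$ together with a basic formula
$\dia{x}\theta$ that is true in $\tau_{w}$. An \emph{answer} is an extension
$(\rel\cup\{R_{x}wu\},\Gamma,\tau')$, with $u$ fresh, such that $\theta$ is true
in $\tau'_{u}$.
\end{itemize}
Every position is \emph{$0$-safe}. A position is \emph{$(t+1)$-safe} iff every
challenge to it has a $t$-safe answer.
\end{definition}

Thus, a position is $t$-safe iff any $t$ successive challenges can be answered.
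In particular, a $t$-safe position is $t'$-safe for all $t'\leq t$.

\begin{lemma}\label{lem:bottom}
If a $0$-position is not $t$-safe, then its sequent has a cut-free proof with
fewer than $2^{t+1}$ inferences.
\end{lemma}

\begin{proof}
By induction on $t$, where the case $t=0$ is vacuous. A $0$-position is simply a
non-initial sequent, and it admits only rule challenges. If it is not $t$-safe,
then it concludes an inference each of whose (at most two) premises is either
initial or not $(t-1)$-safe.
\end{proof}

\begin{lemma}\label{lem:top}
No starting $(d+1)$-position is $2n$-safe.
\end{lemma}

\begin{proof}
A $(d+1)$-type evaluates every formula of $\Phi$. We describe at most $2n$
successive challenges that cannot all be answered, distinguishing two cases.

\emph{$\phi\to\psi$ is true in $\tau_{\rt}$.} Then $\Gamma$ contains a formula
$w:\theta$ with $\theta$ true in $\tau_{w}$. With at most two challenges, we can
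pass from any such formula, if compound, to one of its immediate subformulae
with the same property. For a disjunction or a conjunction, one rule challenge
suffices. For a box formula, one rule challenge suffices by (P3). For a diamond
formula, we make a witness challenge and then propagate to the new label. We
eventually reach a true literal or $\top$, contradicting (P2) or (P1).

\emph{$\phi\to\psi$ is false in $\tau_{\rt}$.} We keep track of a line of $D$
that is false in some $\tau_{w}$, always considering its first occurrence in
$D$. If it is obtained by R0, then one of its premises is false in $\tau_{w}$.
If it is obtained by R1, then one witness challenge yields a label at which its
premise is false. After at most $n$ challenges, we reach an axiom that is false
in some $\tau_{w}$.

This axiom is not an instance of A0, since types respect the truth tables. For
A1, the formulae $[x](\theta\to\theta')$ and $[x]\theta$ are true in $\tau_{w}$
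while $[x]\theta'$ is false. One witness challenge yields a label at which
$\theta'$ is false, although $\theta\to\theta'$ and $\theta$ are true there by
(P3). For A2, $\theta$ is true in $\tau_{w}$, and one witness challenge yields
an atom $R_{x}wu$ with $\dia{\conv{x}}\theta$ false in $\tau_{u}$. This violates
(P3), as $\rel\models R_{\conv{x}}uw$. For A3, $\dia{s}\theta$ is true and
$\dia{x}\theta$ is false in $\tau_{w}$. Then $|s|\leq n$ witness challenges
yield a label $u$ with $\rel\models R_{x}wu$ and $\theta$ true in $\tau_{u}$,
again violating (P3).
\end{proof}

\begin{lemma}\label{lem:lift}
Let $j\leq d$ and $K:=(t+1)(n+1)$. If some starting $j$-position is
$2^{K}$-safe, then some starting $(j+1)$-position is $t$-safe.
\end{lemma}

\begin{proof}
We construct a starting $(j+1)$-position and answer $t$ successive challenges.
Alongside the current $(j+1)$-position $(\rel,\Gamma,\tau)$, we maintain a
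number $c$, a $c$-safe $j$-position $Q=(\rel',\Gamma',\tau')$, and a map
$f:\lab(\rel)\to\lab(\rel')$ such that:
\begin{enumerate}
\item[(I1)] $\rel'\models R_{x}f(w)f(u)$ for each $R_{x}wu\in\rel$;
\item[(I2)] $f(w):\theta\in\Gamma'$ for each $w:\theta\in\Gamma$;
\item[(I3)] $\tau_{w}$ agrees with $\tau'_{f(w)}$ on formulae of modal depth less
than $j$.
\end{enumerate}
Initially, $c=2^{K}$, $Q$ is the given position, and $f(\rt)=\rt$. We only ever
replace $Q$ by an extension, which preserves (I1)--(I3). Composing
interpretations with $f$ shows, by (I1), that
\begin{equation}\label{eq:transfer}
\rel\models R_{x}wu\quad\text{implies}\quad\rel'\models R_{x}f(w)f(u).
\end{equation}
The construction proceeds in at most $K$ \emph{steps}, and step number $i$
lowers $c$ by at most $2^{K-i}$. Hence $c\geq1$ throughout, and all steps after
step $i$ together lower $c$ by less than $2^{K-i}$.

\emph{Assigning a type.} Whenever a label $w$ enters $\rel$, beginning with
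$\rt$, (I3) prescribes $\tau_{w}$ except on the basic formulae $\alpha$ of modal
depth exactly $j$. We spend one step on each such $\alpha$. The \emph{goal} of
$(w,\alpha)$ is the following property of a $j$-position
$(\rel',\Gamma',\tau')$, which is inherited by extensions:
\begin{itemize}
\item if $j=0$ and $\alpha=p$, that $f(w):p\in\Gamma'$;
\item if $j\geq1$ and $\alpha=\dia{x}\theta$, that $\theta$ is true in
$\tau'_{v}$ for some $v$ with $\rel'\models R_{x}f(w)v$.
\end{itemize}
Suppose that this is step $i$. If some $(c-2^{K-i})$-safe extension of $Q$ meets
the goal, then we replace $Q$ by it, lower $c$ by $2^{K-i}$, and call the step
\emph{successful}. Otherwise, we change neither $Q$ nor $c$. We make $p$ false
in $\tau_{w}$ iff the step is successful, and $\dia{x}\theta$ true in $\tau_{w}$
iff the step is successful. After an unsuccessful step, every later value of $Q$
is a $(c-2^{K-i})$-safe extension of the present one, and so fails to meet the
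goal. Therefore:
\begin{center}
$(\ast)$\quad at all later times, $Q$ meets the goal of $(w,\alpha)$ iff its
step was successful.
\end{center}

\emph{Answering a challenge.} By (I2) and \eqref{eq:transfer}, the image under
$f$ of a rule challenge is a rule challenge to $Q$. By (I3), the image of a
witness challenge of modal depth less than $j$ is a witness challenge to $Q$. In
these cases, we spend one step to replace $Q$ by a $(c-1)$-safe answer and lower
$c$ by one. We then give the corresponding answer ourselves, letting $f$ send
our fresh label, if any, to the fresh label of $Q$. For a witness challenge
$w$, $\dia{x}\theta$ of modal depth exactly $j$, $(\ast)$ provides a label $v$
witnessing the goal. We add $R_{x}wu$ with $u$ fresh and set $f(u):=v$. In every
case, we then assign a type to the fresh label, if there is one. Altogether, we
use at most $(t+1)n+t\leq K$ steps.

\emph{The results are $(j+1)$-positions.} Condition (P1) follows from (I2). For
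$j\geq1$, (P2) follows from (I2), (I3), and (P2) for $Q$. For $j=0$, if
$w:p\in\Gamma$, then $Q$ meets the goal of $(w,p)$, so $p$ is false in
$\tau_{w}$ by $(\ast)$. If instead $w:\neg p\in\Gamma$, then $Q$ does not meet
this goal since its sequent is not initial, so $\neg p$ is false in $\tau_{w}$.
For formulae of modal depth less than $j$, (P3) follows from
\eqref{eq:transfer}, (I3), and (P3) for $Q$. Last, let $\dia{x}\theta$ have
modal depth $j$, with $\rel\models R_{x}wu$ and $\theta$ true in $\tau_{u}$.
Then $v:=f(u)$ witnesses the goal of $(w,\dia{x}\theta)$, so $\dia{x}\theta$ is
true in $\tau_{w}$ by $(\ast)$.
\end{proof}

\begin{theorem}\label{thm:hilbert}
Let $S$ be a CFCST system. From an $\hkms$-derivation of $\phi\to\psi$ of size
$n$ and modal depth $d$, one can compute a cut-free proof of $\phi\to\psi$ with
at most $\exp_{d+2}(24n^{2})$ inferences, and a Lyndon interpolant of length
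$O(\exp_{d+3}(24n^{2}))$.
\end{theorem}

\begin{proof}
Put $t_{d+1}:=2n$, $K_{j}:=(t_{j}+1)(n+1)$, and $t_{j-1}:=2^{K_{j}}$. By
Lem.~\ref{lem:top} and~\ref{lem:lift}, no starting $j$-position is $t_{j}$-safe,
for $j=d+1,\ldots,0$. The sequent $\emptyset\sar\rt:\neg\phi,\rt:\psi$ is either
initial or a starting $0$-position. By Lem.~\ref{lem:bottom}, it has a cut-free
proof with $N\leq2^{t_{0}+1}\leq2^{K_{0}}$ inferences.

We have $4K_{d+1}\leq24n^{2}$ and
$4K_{j-1}\leq2^{K_{j}+3}K_{j}\leq2^{4K_{j}}$. It follows that
$4K_{0}\leq\exp_{d+1}(24n^{2})$ and $4N\leq\exp_{d+2}(24n^{2})$.
Thm.~\ref{thm:cutfree} now gives a Lyndon interpolant of length
$O(N^{3}2^{N})=O(2^{4N})$.

For computability, we may replace $S$ by the finitely many production rules used
in $D$ and their converses. The side condition $\rel\models R_{x}wu$ is then
decided by closing $\rel$ under converses and these rules, and the cut-free
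proof is found by exhaustive search.
\end{proof}

\subsection{The Lower Bound}

\begin{definition}[The System $S_{0}$]
Let the alphabet consist of $\cu,\cl,\crr,\co,\cb,\ce,\ch,\cv$ and their
converses. The finite CFCST system $S_{0}$ consists of the following rules, where
$x$ ranges over the alphabet, and their converses:
\begin{gather*}
\cu\pto\varepsilon,\qquad\cu\pto\cu x,\qquad\cv\pto\conv{\ch}\,\cv\,\ch,\\
\cb\pto\cl\,\cb,\qquad\ce\pto\conv{\cl}\,\crr\,\cb,\qquad
\ce\pto\conv{\crr}\,\ce,\qquad
\cb\pto\co\,\conv{\co}\,\ce\,\cl,\qquad\cb\pto\co\,\conv{\co}\,\ce\,\crr .
\end{gather*}
\end{definition}

By the first two rules, the set of $\cu$-successors of a world contains that
world and is closed under all relations, so $[\cu]$ serves as a global modality.
The characters $\ch$ and $\cv$ are only needed in
Sect.~\ref{sec:noncomputable}.

To motivate the other rules, think of a world as an interval $[i,i+2^{y}]$ of
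\emph{level} $y$. The characters $\cl$ and $\crr$ lead to its left and right
halves, and $\dia{\co}\top$ marks the intervals of level $0$. The characters
$\cb$ and $\ce$ lead to all intervals whose level is $i$ and $i+2^{y}$,
respectively. A property is \emph{closed} iff it holds at level $0$ and passes
from the two halves of an interval to the whole. We will turn each closed
property into another one, of one more modal depth, whose truth at level $y$
says something about level $2^{y}$. Formally, we let
\begin{align*}
\Cl(\xi)&:=[\cu]\big((\dia{\co}\top\to\xi)\land
 (\dia{\cl}\xi\land\dia{\crr}\xi\to\xi)\big),\\
J(\xi)&:=[\cb]\xi\to[\ce]\xi,\\
\beta&:=[\cu][\ce](\dia{\cl}\top\land\dia{\crr}\top),\\
\alpha(p,\eta)&:=[\cu]\big((f_{0}\to p)\land(p\to[\cl]p)\land
 (p\land\dia{\co}\top\to\eta)\big).
\end{align*}
Here $p,p',q,f_{0},f_{1},\ldots,g_{1},g_{2},\ldots$ are variables, and
$g_{0}:=\dia{\co}\top$. For $m,j\geq1$, we define
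\begin{align*}
\phi_{m,j}:={}&g_{m}\land f_{j}\land\beta\land\alpha(p,q)\land
\bigwedge_{i<m}[\cu](g_{i+1}\to\dia{\cl}g_{i}\land\dia{\crr}g_{i})\\
&\land\bigwedge_{i<j}[\cu](f_{i+1}\to[\cb]g_{0}\land\dia{\ce}f_{i}),
\end{align*}
and $\psi_{0}:=\neg\alpha(p',\neg q)$. The variables shared by $\phi_{m,j}$ and
$\psi_{0}$ are $f_{0}$ and $q$.

\begin{lemma}\label{lem:short}
There is a constant $c$ such that $\phi_{m,j}\to\psi_{0}$ has an
$\mathsf{HKm}(S_{0})$-derivation of size $O(m+j)$ and modal depth at most $j+c$.
\end{lemma}

\begin{proof}
Let $\xi_{0}:=\neg(p\land p')$. We claim that the following are $S_{0}$-valid for
all $\xi,\eta,\eta'$:
\begin{enumerate}
\item[(V1)] $\alpha(p,q)\land\alpha(p',\neg q)\to
\Cl(\xi_{0})\land[\cu](f_{0}\to\neg\xi_{0})$;
\item[(V2)] $\beta\land\Cl(\xi)\to\Cl(J(\xi))$;
\item[(V3)] $\Cl(\xi)\land[\cu](\eta\to\neg\xi)\land
[\cu](\eta'\to[\cb]g_{0}\land\dia{\ce}\eta)\to[\cu](\eta'\to\neg J(\xi))$;
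\item[(V4)] $\Cl(\xi)\to[\cu](g_{0}\to\xi)$;
\item[(V5)] $\Cl(\xi)\land[\cu](\eta\to\xi)\land
[\cu](\eta'\to\dia{\cl}\eta\land\dia{\crr}\eta)\to[\cu](\eta'\to\xi)$;
\item[(V6)] $[\cu](\eta\to\xi)\land[\cu](\eta'\to\neg\xi)\to\neg(\eta\land\eta')$.
\end{enumerate}
We argue inside the set of $\cu$-successors of the world of evaluation. Items
(V4)--(V6) are immediate. For (V1), $p\land p'$ follows from $f_{0}$, is
inherited by $\cl$-successors, and is inconsistent with $g_{0}$. For (V3), at a
world satisfying $\eta'$, all $\cb$-successors satisfy $g_{0}$ and hence $\xi$,
while some $\ce$-successor falsifies $\xi$.

For (V2), first let $a$ satisfy $\dia{\co}\top$ and $[\cb]\xi$, and let $a'$ be an
$\ce$-successor of $a$. By $\beta$, the world $a'$ has an $\cl$-successor and an
$\crr$-successor. Both are $\cb$-successors of $a$ by the last two rules of
$S_{0}$, so both satisfy $\xi$, and hence so does $a'$. Thus $J(\xi)$ is true at
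$a$. Next, let $a$ have an $\cl$-successor $a_{1}$ and an $\crr$-successor
$a_{2}$ that both satisfy $J(\xi)$, and suppose that $[\cb]\xi$ is true at $a$.
The rule $\cb\pto\cl\,\cb$ gives $[\cb]\xi$ at $a_{1}$, and so $[\ce]\xi$ at
$a_{1}$. The rule $\ce\pto\conv{\cl}\,\crr\,\cb$ gives $[\cb]\xi$ at $a_{2}$, and
so $[\ce]\xi$ at $a_{2}$. The rule $\ce\pto\conv{\crr}\,\ce$ gives $[\ce]\xi$ at
$a$, as required.

By completeness, we may fix derivations of (V1)--(V6) in which $\xi,\eta,\eta'$
are variables. Let $\xi_{i+1}:=J(\xi_{i})$. Then $\xi_{j}$ has modal depth $j$
and size $O(j)$. We take the following substitution instances of the fixed
derivations: (V1); (V2) and (V3) for $\xi_{i},f_{i},f_{i+1}$ with $i<j$; (V4) for
$\xi_{j}$; (V5) for $\xi_{j},g_{i},g_{i+1}$ with $i<m$; and (V6) for
$\xi_{j},g_{m},f_{j}$. Each instance has modal depth $j+O(1)$ and adds $O(1)$
subformulae to those of the substituted formulae and their negations.

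From $\phi_{m,j}\land\neg\psi_{0}$ and these instances, propositional reasoning
yields first $\Cl(\xi_{i})$ and $[\cu](f_{i}\to\neg\xi_{i})$ for all $i\leq j$,
then $[\cu](g_{i}\to\xi_{j})$ for all $i\leq m$, and finally the contradiction
$\neg(g_{m}\land f_{j})$. One instance of A0 and $O(m+j)$ applications of R0
therefore complete the derivation.
\end{proof}

\begin{lemma}\label{lem:deep}
Every Craig interpolant of $\phi_{m,j}\to\psi_{0}$ has modal depth at least
$\exp_{j}(m)/2$.
\end{lemma}

\begin{proof}
Let $Y:=\exp_{j}(m)$. We use the worlds
$(y,i,z)\in\mathbb{N}\times\mathbb{N}\times\{0,1\}$, where $y$ is the
\emph{level} and $z$ the \emph{sheet}. The relation $R_{\cu}$ is universal,
$R_{\ch}$ and $R_{\cv}$ are empty, and the other relations consist of all pairs
of the following forms:
\[
\begin{array}{ll}
\cl:\ (y+1,i,z)\mapsto(y,i,z), & \cb:\ (y,i,z)\mapsto(i,i',z'),\\
\crr:\ (y+1,i,z)\mapsto(y,i+2^{y},z),\qquad & \ce:\ (y,i,z)\mapsto(i+2^{y},i',z'),\\
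\co:\ (0,i,z)\mapsto(0,i,z).
\end{array}
\]
The rules of $S_{0}$ hold. Indeed, an interval and its left half begin at the
same point, the left half ends where the right half begins, and an interval and
its right half end at the same point. For the last two rules, the
$\ce$-successors of $(0,i,z)$ have level $i+1$, so their halves have level $i$.

Let $q$ be true exactly at the worlds $(0,i,1)$. For $z\in\{0,1\}$, let $M_{z}$
be the model in which $f_{0}$ is true exactly at $(Y,0,z)$. Put $a:=(m,0,0)$. In
$M_{1}$, make $p$ true exactly on sheet $1$, each $g_{i}$ true exactly at level
$i$, and each $f_{i}$ with $1\leq i\leq j$ true exactly at the two worlds
$(\exp_{j-i}(m),0,z)$. Then $\phi_{m,j}$ is true at $a$. In $M_{0}$, make $p'$
true exactly on sheet $0$. Then $\psi_{0}$ is false at $a$. Hence every Craig
interpolant is true at $a$ in $M_{1}$ and false at $a$ in $M_{0}$.

For $t<Y/2$, say that $(y,i,z)$ in $M_{1}$ and $(y,i,z')$ in $M_{0}$ are
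\emph{$t$-matched} iff either $z=z'$ and $y<Y-t$, or $z\neq z'$ and $y>t$. We
show by induction on $t$ that $t$-matched worlds satisfy the same formulae in
$f_{0},q$ of modal depth at most $t$. They agree on $f_{0}$ and $q$ by
inspection. Now let $t\geq1$ and consider a move from either of the two worlds.
A move along $\cl$, $\crr$, $\co$, or a converse of these keeps the sheet and
changes the level by at most one, so the same move in the other model leads to a
$(t-1)$-matched pair. The relations for $\cb$, $\ce$, $\cu$, and their converses
ignore the sheet. If such a move reaches a world of level $y'$, we reply with
the same world when $y'<Y-(t-1)$. Otherwise $y'>t-1$, and we reply with its twin
on the other sheet. This completes the induction.

Since $m\leq Y/2$, the world $a$ is $t$-matched with itself for every $t<Y/2$,
and the claim follows.
\end{proof}

\begin{theorem}\label{thm:hilbert-lower}
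There is a constant $c$ such that, for all $d>c$ and $m\geq1$, some implication
has an $\mathsf{HKm}(S_{0})$-derivation of size $O(m+d)$ and modal depth at most
$d$, while each of its Craig interpolants has modal depth, and hence size, at
least $\exp_{d-c}(m)/2$.
\end{theorem}

\begin{proof}
Apply Lem.~\ref{lem:short} and~\ref{lem:deep} with $j=d-c$.
\end{proof}

\begin{corollary}
Over $S_{0}$, both the cost of interpolating derivations of modal depth $d$ and
the cost of turning them into cut-free proofs are towers of exponentials of
height $d\pm O(1)$. In particular, neither has an elementary bound in the size
of the derivation.
\end{corollary}

\begin{proof}
The upper bounds are given by Thm.~\ref{thm:hilbert}, and the lower bound for
interpolants by Thm.~\ref{thm:hilbert-lower}. By Thm.~\ref{thm:cutfree}, a
cut-free proof of the implication in Thm.~\ref{thm:hilbert-lower} has
$\Omega(\exp_{d-c-1}(m))$ inferences.
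\end{proof}

\section{A Note on Interpolation without Proofs}\label{sec:noncomputable}

Undecidability alone does not force interpolants to be large, since a valid
implication with no short proof may still have a trivial interpolant. The device
of two sheets used above shows that they are nevertheless large.

\begin{theorem}\label{thm:noncomputable}
There is no computable function $F$ such that every $S_{0}$-valid implication of
length $n$ has a Craig interpolant of modal depth at most $F(n)$.
\end{theorem}

\begin{proof}
Consider a deterministic Turing machine started on an empty one-way infinite
tape. We write its computation, in the usual way, as an array of symbols
$c(t,i)$ from a finite set, with $t,i\in\mathbb{N}$. The marker $\#$ occupies
exactly column $0$, $c(0,1)$ is a symbol $\mathit{start}$, and $c(0,i)$ is
$\mathit{blank}$ for $i\geq2$. There is a local rule $\delta$ with
$c(t+1,i)=\delta(c(t,i-1),c(t,i),c(t,i+1))$ for $i\geq1$. We may assume that the
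machine halts at time $N$ iff $N$ is the least $t$ with $c(t,1)=\mathit{halt}$.
Treating the symbols as variables, let $\gamma$ be the conjunction of
\begin{gather*}
\#\land[\ch](\mathit{start}\land[\ch]r),\qquad
[\cu](r\to\mathit{blank}\land[\ch]r),\qquad
[\cu](\dia{\ch}\top\land\dia{\cv}\top),\\
[\cu](\#\to[\cv]\#),\qquad[\cu](\#\land\dia{\ch}\mathit{halt}\to f),
\end{gather*}
and of $[\cu](\dia{\conv{\ch}}c_{1}\land c_{2}\land\dia{\ch}c_{3}\to
[\cv]\delta(c_{1},c_{2},c_{3}))$ for all symbols $c_{1},c_{2},c_{3}$. We put
\[
\alpha'(p,\eta):=p\land[\cu]\big((p\to[\cv]p)\land(p\land f\to\eta)\big),\quad
\phi:=\gamma\land\alpha'(p,q),\quad\psi:=\neg\alpha'(p',\neg q).
\]
The shared variables are $f$ and $q$. Suppose that the machine halts at time
$N$.

To see that $\phi\to\psi$ is $S_{0}$-valid, let $\phi\land\neg\psi$ be true at
$a_{0,0}$. Choose a $\cv$-successor $a_{t+1,0}$ of each $a_{t,0}$, and an
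$\ch$-successor $a_{t,i+1}$ of each $a_{t,i}$. By the rule
$\cv\pto\conv{\ch}\,\cv\,\ch$ and induction on $i$, $a_{t+1,i}$ is a
$\cv$-successor of $a_{t,i}$. By induction on $t$, $c(t,i)$ is true at
$a_{t,i}$. Thus $f$, $p$, and $p'$ are all true at $a_{N,0}$, and so are $q$ and
$\neg q$, which is absurd.

Now take the worlds $(t,i,z)\in\mathbb{N}\times\mathbb{N}\times\{0,1\}$. Let
$\cv$ and $\ch$ increment $t$ and $i$, respectively, let $R_{\cu}$ be universal,
and let the other relations be empty. This satisfies $S_{0}$. On both sheets,
make exactly the symbol $c(t,i)$ true at $(t,i,z)$, make $r$ true iff $t=0$ and
$i\geq2$, and make $f$ true iff $i=0$ and $c(t,1)=\mathit{halt}$. Let $q$ be
true exactly at the $f$-worlds of sheet $1$, $p$ exactly on sheet $1$, and $p'$
exactly on sheet $0$. Then $\phi$ is true at $(0,0,1)$ and $\psi$ is false at
$(0,0,0)$.

By induction on $d$, the worlds $(t,i,0)$ and $(t,i,1)$ agree on all formulae in
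$f,q$ of modal depth at most $d$ whenever $t+d<N$. Here, a move along $\cv$,
$\ch$, or their converses is copied on the other sheet, and a move along $\cu$
or $\conv{\cu}$ is answered by the same world. Hence every Craig interpolant of
$\phi\to\psi$ has modal depth at least $N$. A computable function $F$ as in the
statement would thus bound the halting time of every halting machine, and
thereby decide the halting problem.
\end{proof}

\section{Conclusion and Future Work}\label{sec:conclusion}

We have strengthened the effective Lyndon interpolation theorem for context-free
grammar logics with converse by determining its cost. That cost is single
exponential in a cut-free proof, with $2^{k/2}$ as the exact exponential factor
for the number of subformulae. It is a tower of height $d\pm O(1)$ for an
axiomatic derivation of modal depth $d$, and it is not computably bounded in the
implication alone.

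Some finer questions are left open. For the \emph{length} of interpolants, our
bounds leave the exponential factor between $2^{(k+b)/2}$ and $2^{k+b}$, and we
have not determined the additive constant in the height of the tower. Moreover,
we verified our interpolants semantically, so, unlike the method
of~\cite{Lyo21}, our construction does not directly output proofs of
$\phi\to\chi$ and $\chi\to\psi$, and we claim no bound on their size. Last,
while Thm.~\ref{thm:cutfree-lower} holds for every grammar,
Thm.~\ref{thm:hilbert-lower} and~\ref{thm:noncomputable} concern one particular
grammar. It would be interesting to know which finite grammars behave in this
way, and in particular, whether a computable bound on interpolants forces a
grammar logic to be decidable.

\end{document}
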